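\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\opt}{\mathsf{opt}}

\title{A Short Proof of the Structure of Optimal Ski-Rental\\ under Tail Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Im, Lavastida, Moseley and Vassilvitskii showed that a bound on tail risk turns the optimal purchase distribution for ski rental into a sequence of ever steeper exponential bursts, separated by gaps. We give a short proof of this theorem and of the general characterization behind it. All constraints of the problem amount to one inequality $F\le\Phi F$, where $F$ is the cumulative distribution function and $\Phi$ preserves order. A few lines show that the optimum satisfies $F=\Phi F$, and substituting into this equation gives the bursts. The proof covers discrete and continuous time at once, and needs no exchange argument, greedy algorithm, or passage from one model to the other.
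\end{abstract}

\section{Introduction}

In the ski rental problem, Alice pays rent until she decides to buy skis, and does not know when the season will end. The best competitive ratio is $2$ if she is deterministic~\cite{KMRS}, and $e/(e-1)$ in expectation if she may randomize~\cite{KMMO}. Randomizing has a price, since an unlucky early purchase can cost far more than twice the offline optimum.

To control this risk, Dinitz et al.~\cite{DILMV} introduced \emph{$(\gamma,\delta)$-tail constraints}: whenever the season ends, the ratio may exceed $\gamma$ with probability at most $\delta$. They characterized the best algorithm under any collection of such constraints, and deduced that a single constraint already forces an intricate shape. Their proof follows the probability of buying on each individual day. How much of that bookkeeping is needed?

\subsection{Our Contribution}

Very little is needed if one follows the probability of \emph{having bought by} each day. The following is the main theorem of~\cite{DILMV} (Theorem~1 there; we use the arXiv numbering), with explicit constants and without the assumption that $\gamma$ is an integer.\footnote{Its restatement as Corollary~18 of~\cite{DILMV} has $6\delta$ in place of $2\gamma\delta$, which appears to be a misprint. For $(\gamma,\delta)=(11,1/10)$ the classical density $e^t/(e-1)$ is feasible, hence optimal, and never vanishes.} Time is scaled so that skis cost $1$.

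\begin{theorem}\label{thm:main}
Consider continuous ski rental with one tail constraint $(\gamma,\delta)$, where $\gamma\ge2$ and $\delta>0$. Let $1+c$ be the optimal expected ratio, let $\tau=\ln(1+\delta/c)$, and let $\ell_j=(1-\gamma^{-j})/(\gamma-1)$. The optimal purchase distribution is unique. For every integer $0\le j\le 1/(2\gamma\delta)-1$ we have $\tau/\gamma^j<\ell_{j+1}-\ell_j$, and on $P_j=(\ell_j,\ell_{j+1}]$ the distribution has density
\begin{itemize}
\item $f(t)=c\gamma^j e^{\gamma^j(t-\ell_j)}$ for $t\in(\ell_j,\ \ell_j+\tau/\gamma^j]$, and
\item $f(t)=0$ for $t\in(\ell_j+\tau/\gamma^j,\ \ell_{j+1}]$.
\end{itemize}
\end{theorem}

We also prove the discrete form of this theorem, and the main characterization theorem of~\cite{DILMV}: under any collection of tail constraints, the optimum makes some constraint tight at every time (Theorem~\ref{thm:fixed}). No result on ski rental is assumed.

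\subsubsection{Technical Overview}

\paragraph{Optimal Solution Characterization.}
Daily probabilities compete with one another: more mass today leaves less room tomorrow. For this reason the proof in~\cite{DILMV} selects two days, shows that the later one carries mass, moves some of it, and rechecks both kinds of constraint before, between and after the two days. A further induction identifies the optimum with the output of a greedy algorithm.

Cumulative probabilities do not compete. Each constraint bounds $F(x)$ by a nondecreasing function of the earlier values of $F$. We can therefore raise $F$ to its upper bound \emph{at all times simultaneously}, and no constraint needs to be rechecked. The result is again optimal. But all optimal solutions have the same area under $F$, so nothing was raised.

\paragraph{Single Tail Constraint.}
For $0<x<1/(\gamma-1)$ the characterization reads
\[
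F(x)=\min\Big\{\,cx+\int_0^xF,\ \ \delta+F(\gamma x-1)\Big\}.
\]
On $P_0$ its solution is $\min\{c(e^x-1),\delta\}$. On the following intervals the second term is the smaller one, so the graph of $F$ over $P_j$ is its graph over $P_{j-1}$, compressed by $\gamma$ and lifted by $\delta$. The intervals $P_j$ and this outline are due to~\cite{DILMV}. The equation above replaces their computation of geometric weights, their induction on nested sums, and their limit $n\to\infty$.

\subsection{Related Work}

\paragraph{Tail Risk in Online Algorithms:}
The only other proof of the characterization that we know of is by Cui and Dinitz~\cite{CD}, who extend it to two-slope ski rental. They follow the plan of~\cite{DILMV}, with a lemma that locates mass at the first tight point and an induction for uniqueness. Christianson et al.~\cite{CSLW} study ski rental under conditional value-at-risk. Tail constraints for other online problems are studied in~\cite{BBST,KKLL}.

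\paragraph{Cumulative Distributions and Monotonicity:}
Our tools are standard. The cost formula~\eqref{eq:cost} appears, for instance, in~\cite[Appendix~B]{BJM}, and Lemma~\ref{lem:growth} is Gr\"onwall's inequality. Kim and Fan~\cite[Theorem~5.2]{KF} obtain a capped exponential distribution function for ski rental with advice and no tail constraints. The step from $F\le\Phi F$ to $\Phi F\le\Phi\Phi F$ comes from the proof of the Knaster--Tarski theorem~\cite{Tarski}; see also the least-element theory of Cottle and Veinott~\cite{CV}. Our contribution is to observe that tail-constrained ski rental has this monotone form.

\section{Preliminaries}

We use one notation for the two models of~\cite{DILMV}. The set of times is $D$, the last time is $N$, and buying at time $t$ brings Alice's total cost to $b+t$. The constant $q$ will be a growth rate.
\[
\begin{array}{l|cccc}
 & D & N & b & q\\ \hline
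\text{discrete, with price } n\ge2 & \{1,\dots,n\} & n & n-1 & 1+1/b\\
\text{continuous} & (0,1] & 1 & 1 & e
\end{array}
\]
An algorithm is a random purchase time $T\in D$; atoms are allowed in both models. We identify it with its distribution function $F(x)=\Pr[T\le x]$, defined for all real $x$. If the season ends at $x\in D$, the competitive ratio is $(b+T)/x$ when $T\le x$, and $1$ otherwise. Its expectation $\alpha_F(x)$ therefore satisfies
\begin{equation}\label{eq:cost}
x\,(\alpha_F(x)-1)=\mathbb E\big[(b-(x-T))\mathbf 1_{T\le x}\big]=bF(x)-\int_0^xF .
\end{equation}

We are given finitely many tail constraints $(\gamma_i,\delta_i)$ with $\delta_i\ge0$. As in~\cite{DILMV}, each $\gamma_i$ is at least the deterministic ratio $1+b/N$, so buying at time $N$ never exceeds any threshold. The ratio exceeds $\gamma_i$ exactly when $T$ lies in the \emph{bad interval} $(\gamma_ix-b,\,x]$. Call constraint $i$ \emph{live} at $x$ if this interval is nonempty, that is, if $x<b/(\gamma_i-1)$. No constraint is live at $N$. A distribution is \emph{feasible} if
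\begin{equation}\label{eq:tail}
F(x)\le\delta_i+F(\gamma_ix-b)\qquad\text{for all $x\in D$ and all $i$ live at $x$.}
\end{equation}
Let $\opt=1+c$ be the infimum of $\sup_{x\in D}\alpha_F(x)$ over feasible $F$. It is attained, by a routine compactness argument (Appendix~\ref{app:exist}). By~\eqref{eq:cost}, the \emph{competitiveness constraint} $\alpha_F(x)\le\opt$ can be written as
\begin{equation}\label{eq:U}
F(x)\le U_F(x):=\frac1b\Big(cx+\int_0^xF\Big).
\end{equation}

\paragraph{A Useful Lemma.}
The following bound is the source of all the exponentials.

\begin{lemma}\label{lem:growth}
Let $F$ be optimal and $x\in D$. Then $U_F(x)\le c(q^x-1)$, with equality if $F=U_F$ at all times in $D$ before $x$. In particular, $c\ge1/(q^N-1)>0$.
\end{lemma}
\begin{proof}
Let $V=c+U_F$, so that $V(0)=c$. In the continuous model, \eqref{eq:U} gives $V'=c+F\le V$ almost everywhere. In the discrete model it gives $V(t+1)-V(t)=(c+F(t))/b\le V(t)/b$ for $t=0,\dots,n-1$. In both, $q^{-t}V(t)$ is nonincreasing on $D\cup\{0\}$, and it is constant up to $x$ if $F=U_F$ before $x$. The last claim follows from $1=F(N)\le U_F(N)$.
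\end{proof}

\section{Characterizing the Optimal Solution}

For $x\in D$, let $\Phi F(x)$ be the smallest of the upper bounds in~\eqref{eq:tail} and~\eqref{eq:U}:
\[
\Phi F(x)=\min\Big(\{U_F(x)\}\cup\{\delta_i+F(\gamma_ix-b): i\text{ live at }x\}\Big).
\]
The values of $F$ enter every term with nonnegative coefficients, which gives the second half of the following observation. The first half restates the definitions.

\begin{observation}\label{obs:mono}
A distribution $F$ is optimal if and only if $F\le\Phi F$ on $D$. If $F\le G$, then $\Phi F\le\Phi G$.
\end{observation}

\subsection{Main Characterization Theorem}

Like Dinitz et al.~\cite[Lemma~6]{DILMV}, we first show that the competitiveness constraint is tight at the last time.

\begin{lemma}\label{lem:area}
Every optimal $F$ has $U_F(N)=1$. Consequently, if $F\le G$ are both optimal, then $F=G$.
\end{lemma}
\begin{proof}
Otherwise $\alpha_F(N)<\opt$. Buy at time $N$ with probability $\epsilon>0$, and follow $F$ with probability $1-\epsilon$. This is feasible. Its expected ratio is at most $1+(1-\epsilon)c<\opt$ at every $x<N$, and for small $\epsilon$ it is also below $\opt$ at $N$. This contradicts the definition of $\opt$.

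Hence all optimal distributions have the same integral over $[0,N]$. Two right-continuous functions $F\le G$ with the same integral agree on $[0,N)$, and $F(N)=G(N)=1$.
\end{proof}

\begin{theorem}\label{thm:fixed}
The optimal distribution $F$ is unique and satisfies $F=\Phi F$ on $D$. That is, for every $x\in D$, either $\alpha_F(x)=\opt$, or for some $i$ the bad interval at $x$ is nonempty and has probability exactly $\delta_i$.
\end{theorem}
\begin{proof}
Let $F$ be optimal and put $G=\Phi F$. Each term of the minimum is nondecreasing and right-continuous, and remains so if we give it the value $+\infty$ where its constraint is not live. So $G$ has both properties. Also $0\le G\le U_F$, where $U_F(x)\to0$ as $x\to0$, and $G(N)=U_F(N)=1$. Thus $G$ defines a distribution on $D$.

By Observation~\ref{obs:mono} we have $F\le G$, and therefore $G=\Phi F\le\Phi G$. So $G$ is optimal, and Lemma~\ref{lem:area} gives $F=G$.

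If $F_1$ and $F_2$ are optimal, then so is $H=\max\{F_1,F_2\}$, because $H\le\max\{\Phi F_1,\Phi F_2\}\le\Phi H$. Lemma~\ref{lem:area} gives $F_1=H=F_2$.
\end{proof}

\subsection{The Greedy Algorithm}

In the discrete model, $\Phi F(x)$ depends only on $c$ and $F(1),\dots,F(x-1)$. Given $\opt$, the equation $F=\Phi F$ thus computes $F$ from left to right, and this is the greedy algorithm of~\cite{DILMV}. So Theorem~\ref{thm:fixed} contains both Theorem~7 and Theorem~8 of that paper.

\section{Single Tail Constraint}

Fix one constraint $(\gamma,\delta)$ with $\gamma\ge2$ and $\delta>0$, and let $F$ be optimal. Theorem~\ref{thm:fixed} says that
\begin{equation}\label{eq:rec}
F(x)=\min\{U_F(x),\ \delta+F(\gamma x-b)\}\qquad\text{for $x\in D$ with $x<b/(\gamma-1)$.}
\end{equation}
Let $\ell_0=0$ and $\ell_j=b/\gamma+\dots+b/\gamma^j$. These points lie below $b/(\gamma-1)$ and satisfy $\gamma\ell_j-b=\ell_{j-1}$. Define $\tau>0$ by $c(q^\tau-1)=\delta$. In the continuous model this is the notation of Theorem~\ref{thm:main}.

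\subsection{The Structure on Each Interval}

\begin{theorem}\label{thm:stair}
Let $j\ge0$ be an integer with $(j+1)\delta\le1/(2\gamma)$. In the discrete model, assume that $n\ge6$, that $\gamma$ and $s$ below are integers, and that $\gamma^{j+1}$ divides $n-1$. Then $\tau<b/\gamma$, and
\begin{equation}\label{eq:stair}
F(\ell_j+s)=j\delta+\min\big\{c\,(q^{\gamma^js}-1),\ \delta\big\}\qquad\text{for }0\le s\le b/\gamma^{j+1}.
\end{equation}
\end{theorem}
\begin{proof}
We have $q^N<3$, since $q^N$ is either $e$ or $(n/(n-1))^n\le(6/5)^6$. Lemma~\ref{lem:growth} gives $c>1/2$, and so $(j+1)\delta<c/\gamma$. As $q^{b/\gamma}\ge1+1/\gamma$, we get $c(q^{b/\gamma}-1)>\delta$, which means $\tau<b/\gamma$. We prove~\eqref{eq:stair} by induction on $j$.

Let $j=0$; the case $s=0$ is trivial. At times up to $b/\gamma$, equation~\eqref{eq:rec} reads $F=\min\{U_F,\delta\}$. If $U_F(s)\le\delta$, then $F=U_F$ at all times up to $s$, because $U_F$ is increasing, and Lemma~\ref{lem:growth} gives $F(s)=c(q^s-1)\le\delta$. Otherwise $F(s)=\delta<U_F(s)\le c(q^s-1)$. Both cases agree with~\eqref{eq:stair}.

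Let $j\ge1$ and $x=\ell_j+s$, so that $\gamma x-b=\ell_{j-1}+\gamma s$. By induction, and since $x\ge b/\gamma$,
\begin{equation}\label{eq:slack}
\delta+F(\ell_{j-1}+\gamma s)\le(j+1)\delta\le cx/b\le U_F(x).
\end{equation}
Hence~\eqref{eq:rec} gives $F(x)=\delta+F(\ell_{j-1}+\gamma s)$. Substituting the formula for $j-1$ yields~\eqref{eq:stair}.
\end{proof}

\subsection{Discrete Case}

Taking differences in~\eqref{eq:stair}, the probability of buying on day $\ell_j+s$, for $1\le s\le(n-1)/\gamma^{j+1}$, is
\[
f_{\ell_j+s}=
\begin{cases}
c\,(q^{\gamma^j}-1)\,q^{\gamma^j(s-1)} & \text{if } s\le\lfloor\tau/\gamma^j\rfloor,\\
0 & \text{if } s\ge\lfloor\tau/\gamma^j\rfloor+2.
\end{cases}
\]
In the first range, consecutive probabilities have ratio $(1+\frac1{n-1})^{\gamma^j}$. These are Lemma~15 and Corollary~16 of~\cite{DILMV}, whose $\ell_j$ and $\hat t$ are our $\ell_j+1$ and $\lfloor\tau\rfloor$.

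\subsection{Continuous Case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is part of Theorem~\ref{thm:fixed}. The minimum in~\eqref{eq:stair} switches from its first term to its second at $s=\tau/\gamma^j$, which is less than $\gamma^{-j-1}=\ell_{j+1}-\ell_j$. Differentiating gives the stated density.
\end{proof}

The same proof also shows, up to an additive constant, how long the pattern lasts.

\begin{corollary}
Let $M=c/((\gamma-1)\delta)$. The conclusion of Theorem~\ref{thm:main} holds for every $j\le M-3$. If it holds on all of $P_0,\dots,P_j$, then $j<M+1$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:stair} needs only $\delta<c/\gamma$ and, for~\eqref{eq:slack}, $(j+1)\delta\le c\ell_j$ when $j\ge1$. The first follows from $M\ge3$. For the second, if $1\le j\le M-3$ then $c\ell_j=M\delta(1-\gamma^{-j})\ge(j+3)(1-2^{-j})\delta\ge(j+1)\delta$.

Conversely, if the conclusion holds on $P_0,\dots,P_j$, then each of these intervals has mass $\delta$. By~\eqref{eq:U},
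\[
(j+1)\delta\le U_F(\ell_{j+1})<\frac{c}{\gamma-1}+\sum_{k\ge0}\frac{(k+1)\delta}{\gamma^{k+1}}\le(M+2)\delta. \qedhere
\]
\end{proof}

\section{Conclusion}

The optimal distribution function is a fixed point of an order-preserving map, and its bursts are copies of one capped exponential under the change of time $x\mapsto\gamma x-b$. The argument relies on each bad interval ending at the current time. This fails late in the season for two-slope ski rental, where the optimum need not be unique~\cite{CD}. It would be interesting to know which other online problems with tail constraints become monotone in cumulative variables.

\appendix
\section{Existence of an Optimal Solution}\label{app:exist}

The statements in~\cite{DILMV} presuppose that an optimum exists and, in Theorem~1, that it has a density. We verify both facts.

\paragraph{The infimum is attained.}
In the discrete model we minimize a continuous function over a nonempty compact set. In the continuous model, take feasible $F_m$ whose worst-case expected ratios tend to $\opt$, and let $H=\limsup_m F_m$ pointwise. Then $H$ is nondecreasing, vanishes on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. Taking upper limits in~\eqref{eq:cost} and~\eqref{eq:tail}, with the reverse Fatou lemma for the integral, shows that $H$ satisfies~\eqref{eq:tail} and~\eqref{eq:U}. Let $F(x)=\lim_{y\downarrow x}H(y)$. Then $F=H$ almost everywhere, so $U_F=U_H$. Taking limits from the right shows that $F(0)=0$ and that $F$ satisfies~\eqref{eq:tail} and~\eqref{eq:U} on $(0,1)$. Finally, $F(1)=H(1)\le U_F(1)$. So $F$ is optimal.

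\paragraph{In Theorem~\ref{thm:main} the optimum has a density on all of $(0,1]$.}
Let $\varphi(x)=\gamma x-1$. Let $U$ equal $U_F$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. It is Lipschitz, since $U_F(1)=1$. By Theorem~\ref{thm:fixed}, $F=\min\{U,\ \delta+F\circ\varphi\}$ on the whole real line: for $x\le0$ both sides vanish, and for $x\ge1/(\gamma-1)$ we have $F(x)=U(x)$ and $\varphi(x)\ge x$. Substituting this identity into itself until the last term is at least $1$ gives
\[
F=\min_{0\le k<1/\delta}\big(k\delta+U\circ\varphi^{k}\big),
\]
where $\varphi^k$ is the $k$-th iterate. So $F$ is Lipschitz and has a density. In particular, Theorem~\ref{thm:main} is unchanged if only distributions with a density are allowed.

\end{document}
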